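\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sub}{\operatorname{sub}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CS}{\mathcal S}
\newcommand{\CM}{\mathcal M}

\begin{document}
\title{Lower Bounds for Graph Reconstruction\\ from Large Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large the subgraphs of a graph must be before they determine it
up to isomorphism. Kelly's conjecture of 1957 says that for every $\ell$ there
is a threshold $M_\ell$ such that every graph with $n\ge M_\ell$ vertices is
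determined by its induced subgraphs on $n-\ell$ vertices. N\'ydl showed in 1992
that $M_\ell$ grows superlinearly. We prove that
$M_\ell\ge(3/2-o(1))\,\ell\log_2\ell$. More precisely, for every large $n$ we
construct two nonisomorphic connected $n$-vertex graphs that have the same
induced subgraphs, counted with multiplicity, up to order
$n-(2/3+o(1))\,n/\log_2n$. The same graphs give the corresponding bound for
edge-deleted subgraphs.

Our graphs consist of long paths attached to a small core, and they differ only
in the sign of a permutation. We show that constructions of this shape need
large alternating groups as composition factors of the symmetry group of the
core. Kelly's conjecture itself remains open.
\end{abstract}

\section{Introduction}

Whether every graph with at least three vertices is determined by its
vertex-deleted subgraphs is one of the oldest open questions of graph theory.
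A positive answer is widely expected, but little is known about how many
vertices one may delete before it fails.

The \emph{$k$-deck} of a graph is the multiset of isomorphism types of its
induced subgraphs on $k$ vertices. Let $M_\ell$ be the least number such that
every graph with $n\ge M_\ell$ vertices is determined by its $(n-\ell)$-deck,
and let $M_\ell=\infty$ if there is no such number. A conjecture that goes back
to Kelly~\cite{kel57} and was formulated by Manvel~\cite{man74} states that all
$M_\ell$ are finite; the reconstruction conjecture is the statement $M_1=3$. No
upper bound on $M_\ell$ is known for any $\ell\ge1$. For several classes of
graphs the threshold is linear in $\ell$. Spinoza and West~\cite{sw19} showed
that it is $2\ell+1$ for graphs of maximum degree two (and $\ell\ge3$).
Groenland, Johnston, Scott, and Tan~\cite{gjst} proved a linear bound for
trees, which Kostochka, Nahvi, West, and Zirlin~\cite{knwz} lowered to
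$6\ell+11$. Much earlier, M\"uller~\cite{mul76} had shown that for almost all
graphs, subgraphs on slightly more than half of the vertices suffice.

For general graphs, a linear bound is impossible. N\'ydl first found pairs of
graphs with $3k+9$ vertices and the same $2k$-deck (see~\cite{kw21}). In 1992,
he proved that for every $q<1$ there are arbitrarily large nonisomorphic
$n$-vertex graphs with the same $\lfloor qn\rfloor$-deck~\cite{nyd92}. This is
the strongest lower bound recorded in~\cite{kw21,gjst}. It is stated without a
rate, and we are not aware of an explicit superlinear bound on $M_\ell$ in the
literature. (Our comparison is with the statement of N\'ydl's theorem. We do
not claim that no rate can be extracted from its proof.)

A natural source of graphs that are hard to tell apart is the construction of
Cai, F\"urer, and Immerman~\cite{cfi92}, which hides a single parity in a
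system of equations over $\mathbb Z_2$. Berkholz and Grohe~\cite{bg15} extended
it to systems of coset constraints over an arbitrary finite group. Here a
system is compared with its homogeneous version, and the two associated graphs
are isomorphic if and only if the system is solvable. However, such
constructions are designed to defeat local reasoning, and a subgraph that
contains almost all vertices is far from local. We need a parity that is lost
as soon as \emph{any two} of many large parts of the graph are missing. We
obtain it by working over symmetric groups: the large parts are long paths, and
the parity is the sign of a permutation of their ends.

As our main result, we construct for every large $n$ two nonisomorphic
connected graphs with $n$ vertices and the same $(n-\ell)$-deck, where
$\ell\le(2/3+o(1))\,n/\log n$ (see Theorem~\ref{thm:main}). All logarithms are
to base $2$. It follows that
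\[
M_\ell\ge\Big(\frac32-o(1)\Big)\,\ell\log\ell .
\]
The same bound holds if we delete edges instead of vertices (see
Theorem~\ref{thm:edge}). Furthermore, for connected graphs of cyclomatic number
at most $c$, a class considered by Kostochka and West~\cite{kw21}, the
threshold is at least $(3/2-o(1))\,\ell\log c$ once $\ell$ is large (see
Theorem~\ref{thm:cyc}). These are lower bounds only. We do not decide whether
$M_\ell$ is finite, nor whether $\ell\log\ell$ is its true order.

Two ingredients have predecessors. Long paths are the basis of the examples of
N\'ydl~\cite{nyd81} and of Spinoza and West~\cite{sw19}. A gadget that admits
exactly the even permutations, combined with a deletion that makes one
transposition invisible, was recently used by Ivanov~\cite{iva26} to construct
graphs that share a $1-o(1)$ fraction of their $(n-1)$-vertex subgraphs. That
is a different measure of similarity, which does not imply equality of decks.
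Technically, our contribution is a criterion for the equality of decks of
graphs with long paths (Lemma~\ref{lem:threads}) and its combination with three
linked sign gadgets of order $O(2^t)$, between which we run $3t/2$ paths. We
also show that large alternating groups cannot be avoided in constructions of
this shape (see Theorem~\ref{thm:limit}).

\section{Decks and Subgraph Counts}

All graphs are finite, simple, and undirected. We write $\sub(F,G)$ for the
number of subgraphs of $G$, not necessarily induced, that are isomorphic to
$F$. The \emph{$k$-edge deck} of $G$ is the multiset of isomorphism types of
its spanning subgraphs with $k$ edges.

Suppose that $G$ has $n\ge k$ vertices and $F$ has $j\le k$ vertices. Every
copy of $F$ in $G$ lies in exactly $\binom{n-j}{k-j}$ induced subgraphs on $k$
vertices. Hence $n$ and the $k$-deck determine $\sub(F,G)$; this is
\emph{Kelly's lemma}~\cite{kel57}. The next lemma is a well-known converse,
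which shows that only connected subgraphs matter. The idea is due to
Whitney~\cite{whi32}, and we include the short proof by homomorphism counts
(cf.~\cite{lov12}).

\begin{lemma}\label{lem:conn}
Let $G$ and $H$ be graphs and $k\ge1$.
\begin{enumerate}
\item If $\sub(F,G)=\sub(F,H)$ for all connected $F$ with at most $k$ vertices,
  then $G$ and $H$ have the same $j$-deck for all $j\le k$.
\item If $\sub(F,G)=\sub(F,H)$ for all connected $F$ with at most $k$ edges,
  then $G$ and $H$ have the same $j$-edge deck for all $j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a graph \emph{small} if it has at most $k$ vertices in case~(1), or at
most $k$ edges in case~(2). Let $\hom(F,G)$ and $\inj(F,G)$ be the numbers of
homomorphisms and of injective homomorphisms from $F$ to $G$. Then
$\inj(F,G)=|\!\operatorname{Aut}(F)|\cdot\sub(F,G)$ and
\begin{equation}\label{eq:hom}
\hom(F,G)=\sum_\theta\inj(F/\theta,G),
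\end{equation}
where $\theta$ ranges over the partitions of $V(F)$ into independent sets.
Quotients of small graphs are small, and quotients of connected graphs are
connected. Thus $\hom(F,G)=\hom(F,H)$ for all small connected $F$. As $\hom$ is
multiplicative over the components of $F$, this extends to all small $F$. By
induction on $|V(F)|$, equation~\eqref{eq:hom} now gives
$\sub(F,G)=\sub(F,H)$ for all small $F$.

In case~(1), the numbers of induced copies follow by inclusion--exclusion over
the non-edges of $F$. In case~(2), the choice $F=K_1$ shows that $G$ and $H$
have the same number $n$ of vertices, and the $j$-edge deck consists of the
numbers $\sub(F,\cdot)$ for the graphs $F$ with $n$ vertices and $j$ edges.
\end{proof}

\section{Graphs with Long Threads}

A \emph{core} is a graph $K$ together with a set $T\subseteq V(K)$ of $2r$
\emph{terminals}. A \emph{matching} is a partition $M$ of $T$ into $r$ pairs,
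which need not be edges of $K$. For $L\ge1$, we obtain the graph $G(K,M,L)$
from $K$ by joining the two terminals of each pair in $M$ by a path with $L$
new inner vertices. We call these paths \emph{threads}. Note that $G(K,M,L)$
has $|V(K)|+rL$ vertices and $|E(K)|+r(L+1)$ edges.

The following lemma says that if a difference between two cores can be absorbed
by the ends of any $d+1$ threads, then a subgraph needs the length of $r-d$
threads to detect it.

\begin{lemma}\label{lem:threads}
Let $K,K'$ be cores with the same set $T$ of $2r$ terminals, let $M$ be a
matching, and let $0\le d<r$. Suppose that for every $D\subseteq M$ with
$|D|=d+1$ there is an isomorphism from $K$ to $K'$ that maps $T$ onto $T$ and
fixes every terminal outside $\bigcup D$. Then for every $L\ge1$,
\[
\sub\big(F,G(K,M,L)\big)=\sub\big(F,G(K',M,L)\big)
\]
for all connected graphs $F$ that have at most $(r-d)L$ vertices or fewer than
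$(r-d)(L+1)$ edges.
\end{lemma}

\begin{proof}
Fix such a graph $F$. After removing the core, both graphs consist of $r$
disjoint paths with $L$ vertices each. So it suffices to compare the numbers
$N(K)$ and $N(K')$ of copies of $F$ that contain a vertex of the core.

We first describe these copies. A \emph{state} of a pair $e=\{x,y\}\in M$ is
either the symbol $*$ or a function $\lambda:e\to\{0,1,2,\ldots\}$. In the
second case we let $|\lambda|:=\lambda(x)+\lambda(y)$. A \emph{pattern} over
$K$ consists of a nonempty subgraph $Y$ of $K$ and a state $s_e$ for every
$e\in M$. We require that $Y$ contains both terminals of every pair in state
$*$ and every terminal to which its state assigns a positive value. The
\emph{graph} of the pattern is obtained from $Y$ by adding the following paths,
using new vertices for each of them:
\begin{itemize}
\item for every pair $e$ with $s_e=*$, a path with $L$ inner vertices between
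  the two terminals of $e$;
\item for every other pair $e$ and every $x\in e$, a pendant path with $s_e(x)$
  edges at $x$.
\end{itemize}
The pendant paths may be arbitrarily long, so the graph of a pattern need not
fit into $G(K,M,L)$. Let $\mathcal P(K)$ be the set of patterns whose graph is
isomorphic to $F$. This set is finite.

Consider a connected subgraph of $G(K,M,L)$ that meets the core. Of each
thread, it contains either all $L+1$ edges, or exactly the first $a$ and the
last $b$ edges for unique $a,b\ge0$ with $a+b\le L$. It contains precisely
those inner vertices of the thread that are incident with these edges. Hence
the copies of $F$ that meet the core correspond bijectively to the patterns in
$\mathcal P(K)$ all of whose states are $*$ or satisfy $|\lambda|\le L$.

We define two functions on states by
\[
u(*)=0,\quad u(\lambda)=1,\qquad\qquad
\delta(*)=1,\quad
\delta(\lambda)=\begin{cases}0&\text{if }|\lambda|\le L,\\
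-1&\text{if }|\lambda|>L.\end{cases}
\]
Then $u+\delta$ is $1$ on the states that fit into a thread and $0$ on all
others. Therefore
\begin{equation}\label{eq:expand}
N(K)=\sum_{\mathcal P(K)}\;\prod_{e\in M}\big(u(s_e)+\delta(s_e)\big)
=\sum_{D\subseteq M}N_D(K),
\end{equation}
where
\[
N_D(K):=\sum_{\mathcal P(K)}\;\prod_{e\in D}u(s_e)
\prod_{e\in M\setminus D}\delta(s_e).
\]
The same holds for $K'$. We claim that $N_D(K)=N_D(K')$ for every $D$.

Suppose first that $|D|\le d$. A state $s$ with $\delta(s)\ne0$ contributes at
least $L$ new vertices and at least $L+1$ edges to the graph of a pattern. Thus
a pattern with a nonzero term in $N_D(K)$ has a graph with more than $(r-d)L$
vertices and at least $(r-d)(L+1)$ edges. This graph is not isomorphic to $F$,
so $N_D(K)=0$. Likewise, $N_D(K')=0$.

Suppose next that $|D|\ge d+1$. We apply the hypothesis to a subset of $D$ of
size $d+1$ and obtain an isomorphism $\psi:K\to K'$ that permutes $\bigcup D$
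and fixes all other terminals. Only patterns with $s_e\ne*$ for all $e\in D$
contribute to $N_D(K)$. Such a pattern is given by the subgraph $Y$, the states
$s_e$ for $e\notin D$, and a single function
$\lambda:\bigcup D\to\{0,1,2,\ldots\}$. Its term is
$\prod_{e\notin D}\delta(s_e)$, which does not depend on $\lambda$. Now the
mapping
\[
\big(Y,(s_e)_{e\notin D},\lambda\big)\longmapsto
\big(\psi(Y),(s_e)_{e\notin D},\lambda\circ\psi^{-1}\big)
\]
is a bijection between the patterns of this form over $K$ and over $K'$. It
preserves the term and the isomorphism type of the graph. This proves the
claim, and the lemma follows from \eqref{eq:expand}.
\end{proof}

\begin{example}
Let $T=\{1,2,3,4\}$ and $M=\{\{1,2\},\{3,4\}\}$. Let $K$ and $K'$ have vertex
set $T$ and edge sets $\{12,34\}$ and $\{23,41\}$, respectively. The hypothesis
of the lemma holds for $d=1$. We recover the familiar fact that two cycles of
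length $L+2$ have the same $L$-deck as one cycle of length $2L+4$
(cf.~\cite{sw19}). In the next section, we keep $d=1$ and let $r$ grow.
\end{example}

\section{Permutation Parity and Graph Isomorphism}

Throughout this section, $t\ge4$ is even and $p\ge7$. The parameter $p$ only
serves to adjust the number of vertices. The set of terminals is a disjoint
union $T=T_1\cup T_2\cup T_3$ of three \emph{classes} of size $t$, so that
$r=3t/2$. We fix a linear order on $T$ in which $T_1$ comes first and $T_3$
last.

\subsection{From Signs to Cores}

We want a core whose automorphisms induce exactly the even permutations among
those that preserve the classes. The coset construction of~\cite{bg15} would
spend one vertex on each of these permutations. We use oriented subsets
instead, as in an exterior algebra. Let
\[
\CS:=\{S\subseteq T\mid S\subseteq T_1,\ \text{ or }\
T_1\subseteq S\subseteq T_1\cup T_2,\ \text{ or }\ T_1\cup T_2\subseteq S\}.
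\]
Ordered by inclusion, $\CS$ is a chain of three $t$-dimensional cubes, in which
the top of one cube is the bottom of the next. Thus $|\CS|=3\cdot2^t-2$.

An \emph{oriented set} is a pair $(S,\varepsilon)$ with $S\in\CS$ and
$\varepsilon\in\{+1,-1\}$. We let $-(S,\varepsilon):=(S,-\varepsilon)$. If
$\bar a$ is a tuple that lists the elements of $S\in\CS$ without repetition, we
write $[\bar a]:=(S,(-1)^{i})$, where $i$ is the number of inversions of
$\bar a$. Reordering $\bar a$ multiplies $[\bar a]$ by the sign of the
reordering. To \emph{attach a $j$-wheel} to a vertex $v$ means to add a cycle
on $j$ new vertices, its \emph{rim}, and to join all of them to $v$.

For $\eta\in\{+1,-1\}$, we construct the core $K^\eta$ as follows.
\begin{itemize}
\item We take the terminals and the oriented sets as vertices.
\item We join $(S,\varepsilon)$ to every terminal $x\in S$.
\item Whenever $S$ and $S\cup\{x\}$ are distinct members of $\CS$ and $\bar a$
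  lists $S$, we join $\varepsilon[\bar a]$ to $\varepsilon[\bar ax]$ for both
  signs $\varepsilon$. These two edges do not depend on the choice of $\bar a$.
\item We attach a $(j+2)$-wheel to every terminal in $T_j$, a $6$-wheel to
  $(T,\eta)$, and a $p$-wheel to $(\emptyset,+1)$.
\end{itemize}
The two cores only differ in the position of the $6$-wheel. They are connected,
because $(T,+1)$ is adjacent to all terminals, every nonempty oriented set is
adjacent to a terminal, and the two empty ones are adjacent to nonempty ones.
Rim vertices have degree $3$. All other vertices have degree at least $4$,
because every oriented set is adjacent to at least $t$ others and every
terminal is adjacent to its rim and to $(T,\pm1)$. Counting gives
\begin{equation}\label{eq:size}
|V(K^\eta)|=6\cdot2^t+15t+2+p,\qquad
|E(K^\eta)|\le21t\cdot2^t+24t+12+2p.
\end{equation}
Indeed, there are $3t\cdot2^t$ edges between oriented sets, at most
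$18t\cdot2^t$ edges between oriented sets and terminals, and $12t+6+p$ rim
vertices, each of which accounts for two edges.

\begin{lemma}\label{lem:sign}
Let $\eta\in\{+1,-1\}$.
\begin{enumerate}
\item Every permutation $\pi$ of $T$ that preserves each class and has sign
  $\eta$ extends to an isomorphism from $K^{+1}$ to $K^\eta$.
\item Every isomorphism from $K^{+1}$ to $K^\eta$ preserves each class, and its
  restriction to $T$ has sign $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a permutation of $T$ that preserves each class. Then $\pi$ maps
$\CS$ onto $\CS$. We define
$\hat\pi(\varepsilon[\bar a]):=\varepsilon[\pi(\bar a)]$. This is a
well-defined permutation of the oriented sets, because reordering $\bar a$
changes $[\bar a]$ and $[\pi(\bar a)]$ by the same sign. Together, $\pi$ and
$\hat\pi$ preserve all edges among terminals and oriented sets. Moreover,
\begin{equation}\label{eq:top}
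\hat\pi(\emptyset,+1)=(\emptyset,+1),\qquad\hat\pi(T,+1)=(T,\sgn\pi).
\end{equation}
If $\sgn\pi=\eta$, every vertex is mapped to a vertex with a wheel of the same
length, or both have no wheel. So the mapping extends to the rims. This
proves~(1).

For (2), let $\varphi:K^{+1}\to K^\eta$ be an isomorphism. It preserves the
rim vertices, which are the vertices of degree $3$. Hence it preserves the
length of the wheel attached to any other vertex. It follows that $\varphi$
preserves each class, permutes the oriented sets, fixes $(\emptyset,+1)$, and
maps $(T,+1)$ to $(T,\eta)$. Let $\pi$ be its restriction to $T$. The terminals
adjacent to $(S,\varepsilon)$ are exactly those in $S$, and thus
$\varphi(S,\varepsilon)=(\pi(S),\pm1)$.

For $0\le i\le3t$, let $S_i$ consist of the first $i$ terminals. Then
$S_i\in\CS$, and $(S_i,+1)$ is adjacent to $(S_{i+1},+1)$ for $i<3t$. We show
by induction that $\varphi(S_i,+1)=\hat\pi(S_i,+1)$. This holds for $i=0$. If
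it holds for $i$, then both $\varphi(S_{i+1},+1)$ and $\hat\pi(S_{i+1},+1)$ are
neighbours of $\hat\pi(S_i,+1)$ of the form $(\pi(S_{i+1}),\pm1)$, and there is
only one such neighbour. For $i=3t$, we obtain $(T,\eta)=(T,\sgn\pi)$ from
\eqref{eq:top}.
\end{proof}

\subsection{From Cores to Graphs with Equal Decks}

We fix a matching $M$ with exactly $t/2$ pairs between any two of the three
classes, and for $L\ge1$ we let
\[
G^{+}:=G(K^{+1},M,L),\qquad G^{-}:=G(K^{-1},M,L).
\]
An isomorphism between these graphs amounts to a solution of a constraint
system in three permutations, one for each class. The threads force the product
of their signs to be $+1$, and the cores force it to be $-1$.

\begin{lemma}\label{lem:noniso}
The graphs $G^+$ and $G^-$ are connected and not isomorphic.
\end{lemma}

\begin{proof}
They are connected because the cores are. Suppose for contradiction that
$\varphi:G^+\to G^-$ is an isomorphism. In both graphs, the core is the
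subgraph induced by the vertices of degree at least $3$. So $\varphi$ restricts
to an isomorphism from $K^{+1}$ to $K^{-1}$. By Lemma~\ref{lem:sign}, its
restriction $\pi$ to $T$ preserves each class and is odd. Furthermore,
$\varphi$ maps threads to threads, and thus $\pi$ preserves $M$.

For $i\ne j$, let $T_{ij}$ be the set of terminals in $T_i$ whose partner is in
$T_j$. Each of these six sets is invariant under $\pi$. The matching gives a
bijection from $T_{ij}$ to $T_{ji}$ that commutes with $\pi$, so $\pi$ has the
same sign on $T_{ij}$ as on $T_{ji}$. Hence $\pi$ is even, a contradiction.
\end{proof}

\begin{lemma}\label{lem:decks}
The graphs $G^+$ and $G^-$ have the same $k$-deck for all $k\le(r-1)L$ and the
same $k$-edge deck for all $k<(r-1)(L+1)$.
\end{lemma}

\begin{proof}
Let $e,e'$ be distinct pairs in $M$. Each of them meets two of the three
classes, so there are terminals $x\in e$ and $x'\in e'$ in the same class. By
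Lemma~\ref{lem:sign}, the transposition $(x\;x')$ extends to an isomorphism
from $K^{+1}$ to $K^{-1}$. Thus the hypothesis of Lemma~\ref{lem:threads} holds
for $d=1$, and the assertion follows from Lemma~\ref{lem:conn}.
\end{proof}

\section{Lower Bounds}

It remains to choose the parameters. The number of threads is linear in $t$ and
the order of the core is exponential in $t$. So we take $t$ just small enough
for the core to be negligible compared with a single thread.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there are nonisomorphic connected graphs with
$n$ vertices and $n+O(n/\log^2n)$ edges that have the same $k$-deck for all
\[
k\le n-\Big(\frac23+o(1)\Big)\frac n{\log n}.
\]
\end{theorem}

\begin{proof}
Let $t$ be the largest even integer with $2^t\le n/\log^3n$. Then
$t=(1-o(1))\log n$. Let $s$ be the number of vertices of the cores. By
\eqref{eq:size}, we can choose $p$ with $7\le p<7+r$ such that $r$ divides
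$n-s$. We have
\begin{equation}\label{eq:small}
s=O(n/\log^3n),\qquad|E(K^{\pm1})|=O(n/\log^2n).
\end{equation}
Let $L:=(n-s)/r$, which is a positive integer for large $n$. Then $G^+$ and
$G^-$ have $n$ vertices and $n+O(n/\log^2n)$ edges. They are connected and
nonisomorphic by Lemma~\ref{lem:noniso}. By Lemma~\ref{lem:decks}, they have
the same $k$-deck for all $k\le(r-1)L=n-(L+s)$, and
\[
L+s\le\frac{2n}{3t}+s=\Big(\frac23+o(1)\Big)\frac n{\log n}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:M}
$M_\ell\ge(3/2-o(1))\,\ell\log\ell$.
\end{corollary}

\begin{proof}
Let $0<\epsilon<1$ and $n:=\lfloor(3/2-\epsilon)\,\ell\log\ell\rfloor$. For
large $\ell$ we have $n\ge\ell$ and thus $n/\log n\le(3/2-\epsilon)\,\ell$.
Hence $(2/3+o(1))\,n/\log n\le\ell$ once $\ell$ is large enough. The graphs of
Theorem~\ref{thm:main} then have the same $(n-\ell)$-deck, and so $M_\ell>n$.
\end{proof}

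Let $M^{\mathrm e}_\ell$ be the least number such that every graph with
$m\ge M^{\mathrm e}_\ell$ edges is determined by its $(m-\ell)$-edge deck, or
$\infty$ if there is none. The edge reconstruction conjecture is the statement
$M^{\mathrm e}_1=4$.

\begin{theorem}\label{thm:edge}
$M^{\mathrm e}_\ell\ge(3/2-o(1))\,\ell\log\ell$.
\end{theorem}

\begin{proof}
The graphs in the proof of Theorem~\ref{thm:main} have
$m=|E(K^{+1})|+r(L+1)\ge n$ edges. By Lemma~\ref{lem:decks}, they have the same
$(m-\ell)$-edge deck whenever $|E(K^{+1})|+L+2\le\ell\le m$. By
\eqref{eq:small}, the left-hand side is at most $(2/3+o(1))\,n/\log n$. Now we
choose $n$ as in the proof of Corollary~\ref{cor:M}.
\end{proof}

The \emph{cyclomatic number} of a connected graph with $n$ vertices and $m$
edges is $m-n+1$. Let $M_\ell(c)$ be the threshold $M_\ell$ for connected
graphs of cyclomatic number at most $c$. N\'ydl's examples give
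$M_\ell(0)\ge2\ell+1$ and $M_\ell(4)\ge3\ell-18$ (see~\cite{kw21}). The next
theorem shows that the coefficient of $\ell$ grows at least logarithmically in
$c$.

\begin{theorem}\label{thm:cyc}
Let $t\ge4$ be even, $c\ge23t\cdot2^t$, and $s:=6\cdot2^t+15t+9$. Then
$M_\ell(c)>s+\frac{3t}2(\ell-s)$ for all $\ell>s$. In particular,
\[
\liminf_{\ell\to\infty}\frac{M_\ell(c)}\ell\ge\Big(\frac32-o(1)\Big)\log c
\qquad\text{as }c\to\infty.
\]
\end{theorem}

\begin{proof}
We take $p=7$ and $L=\ell-s$. Then $G^+$ and $G^-$ have $n=s+r(\ell-s)$
vertices, and $(r-1)L=n-\ell$. Their cyclomatic number is
$|E(K^{\pm1})|-s+r+1$, which is at most $23t\cdot2^t$ by \eqref{eq:size}. So
the first assertion follows from Lemmas~\ref{lem:noniso} and~\ref{lem:decks}.
For the second, we take the largest admissible $t$.
\end{proof}

The alternating groups are responsible for the exponential order of our cores.
It is therefore tempting to replace them by groups with small gadgets, such as
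the $2$-groups behind the Cai--F\"urer--Immerman construction. Our last theorem
shows that this only yields linear bounds on $M_\ell$, as long as most vertices
lie on long threads. It concerns two matchings on one core. Our graphs are of
this form, because by Lemma~\ref{lem:sign} we have
$G^-\cong G(K^{+1},\pi(M),L)$ for any transposition $\pi$ within a class. We
use the following bound.

\begin{theorem}[Mar\'oti~\cite{mar02}]\label{thm:maroti}
Let $a\ge4$, and let $\Gamma$ be a permutation group of degree $N$ that has no
composition factor isomorphic to an alternating group of degree greater than
$a$. Then $|\Gamma|\le(a!)^{(N-1)/(a-1)}$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $K$ be a core of minimum degree at least $3$ with a set $T$ of $2r$
terminals. Let $\Gamma$ be the group induced on $T$ by the automorphisms of $K$
that map $T$ onto itself, and suppose that $\Gamma$ has no composition factor
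isomorphic to an alternating group of degree greater than $a\ge4$. Let $L\ge2$.
If $G=G(K,M,L)$ and $H=G(K,M',L)$ are nonisomorphic graphs with $n$ vertices
and the same $(n-\ell)$-deck, then
\[
\ell>\frac{r(L-2)}{4a^4}=\frac{n-|V(K)|-2r}{4a^4}.
\]
\end{theorem}

\begin{proof}
The orbits $\Gamma M$ and $\Gamma M'$ are disjoint, because $G\not\cong H$. Let
$\CM$ be their union and $q:=a^4$. By Theorem~\ref{thm:maroti} and
$a!\le a^{a-1}$, we have $|\CM|\le2a^{2r-1}\le q^{r/2}$.

We first find a matching in $\CM$ that is determined by part of its pairs. For
a set $P$ of pairs, let $\CM_P$ be the set of matchings in $\CM$ that contain
$P$. We start with $P=\emptyset$. As long as some terminal has at least $q$
different partners in the matchings of $\CM_P$, we add to $P$ the one of these
pairs that occurs in the fewest matchings of $\CM_P$. Each step keeps $\CM_P$
nonempty and shrinks it by a factor of at least $q$. So the process stops with
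$|P|\le r/2$.

Let $U$ be the graph on $T$ formed by all pairs of all matchings in $\CM_P$.
Its maximum degree is less than $q$. Let $N\in\CM_P$. Each pair of $N$ is
joined by edges of $U$ to at most $2q-1$ other pairs of $N$. Hence we can
greedily choose $D\subseteq N\setminus P$ with $|D|\ge r/(4q)$ such that no
edge of $U$ joins two different pairs of $D$. A matching in $\CM$ that contains
$N\setminus D$ belongs to $\CM_P$, so it matches $\bigcup D$ by edges of $U$.
Therefore $N$ is the only such matching. By symmetry we may assume that
$N\in\Gamma M$, and thus $G\cong G(K,N,L)$.

Let $F$ be obtained from $G(K,N,L)$ by deleting, from the thread of each pair
in $D$, the $L-2$ inner vertices that are not adjacent to a terminal. Then
$\sub(F,G)>0$. Suppose that $\varphi$ is an injective homomorphism from $F$ to
$H$. Vertices of $K$ have degree at least $3$, so $\varphi$ permutes $V(K)$ and
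restricts to an automorphism of $K$. In both $F$ and $H$, the terminals are the
vertices of $K$ with a neighbour outside $K$. Thus $\varphi$ induces a
permutation $\gamma\in\Gamma$ of $T$. It maps every complete thread of $F$ to a
thread of $H$, and hence $N\setminus D\subseteq\gamma^{-1}(M')$. But
$\gamma^{-1}(M')$ lies in $\Gamma M'$ and therefore differs from $N$, a
contradiction.

So $\sub(F,H)=0$. By Kelly's lemma, $F$ has more than $n-\ell$ vertices, that
is, $\ell>|D|(L-2)\ge r(L-2)/(4q)$.
\end{proof}

\section{Concluding Remarks}

By hiding the sign of a permutation among long paths, we have shown that the
thresholds for reconstruction from vertex-deleted and from edge-deleted
subgraphs are at least of order $\ell\log\ell$. For directed graphs there is no
threshold at all, by Stockmeyer's non-reconstructible
tournaments~\cite{sto77}.

The logarithm in our bounds comes from the order $2^t$ of the sign gadget.
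Theorem~\ref{thm:limit} shows that large alternating groups are needed for
threads attached to a core, and Liebeck~\cite{lie83} proved that a graph whose
full automorphism group is the alternating group of degree $t$ has
exponentially many vertices in $t$. These two facts do not prove that our bound
is optimal, even for constructions of this shape, but they suggest that a
substantially better one needs a different idea. We leave open whether
$M_\ell\ge\ell^{1+\epsilon}$ for some $\epsilon>0$ and all large $\ell$.

\end{document}
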